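\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prv}{\mathtt{prev}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\val}{\operatorname{val}}

\title{Space-Efficient Vertex Separators by Ball Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$-vertex graphs of treewidth $k$, Kammer, Meintrup and Sajenko showed
that up to $k$ vertex-disjoint $s$-$t$-paths and a corresponding vertex
separator can be found with $O(n+k^2(\log k)\log n)$ bits of working memory,
in time polynomial in $k$ and almost linear in $n$. We give a short proof of
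their theorem: augment along shortest paths and grow balls around the
vertices of these paths.

The proof also improves the bounds. Our algorithm works on every graph with
at most $kn$ edges, runs in $O(k^4n)$ time and uses
$O(n+k(\log^3k)\log n)$ bits. This is $O(n)$ bits for $k=O(n/\log^4n)$.
\end{abstract}

\noindent\textbf{Keywords:} network flow, vertex separator, treewidth,
space-efficient algorithm

\section{Introduction}

On a very large graph, even one machine word per vertex may be more memory
than an algorithm can have. Space-efficient algorithms try to manage with a
constant number of bits per vertex at little cost in time. This has been
achieved for breadth-first search (BFS), depth-first search and several
connectivity problems~\cite{Asano14,EHK15,Hag20}.

We work on a word RAM with words of $\Theta(\log n)$ bits. The input is
read-only, the output is write-only, and space bounds count the bits of the
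remaining \emph{working memory}.

Vertex separators are the basic tool of treewidth approximations such as
Reed's~\cite{Reed92}, and they are usually obtained from vertex-disjoint
paths. Storing $k$ such paths by labeling every vertex with its path takes
$\Theta(n\log k)$ bits. The main theorem of Kammer, Meintrup and
Sajenko~\cite[end of Section~3]{KMS} avoids this cost. In an $n$-vertex graph
of treewidth $k$, it finds a maximum number of at most $k$ chordless
vertex-disjoint $s$-$t$-paths in $O(n(k\log k+\log^*n)k^4\log^3k)$ time with
$O(n+k^2(\log k)\log n)$ bits. If the number of such paths in the graph is at
most $k$, a minimum separator follows. They apply the theorem to compute tree
decompositions with $O(n)$ bits. Their proof is the only earlier one that we
know.

Their idea, which we keep, is to store the paths only at $O(n/\log k)$
\emph{boundary} vertices, among them all vertices of high degree. In the small
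regions between these vertices, the paths are recomputed on demand by a fixed
deterministic algorithm. The difficulty is to keep the regions small. To this
end, they maintain paths without chords and without so-called extended
deadlock cycles. After every augmentation they restore this property by
rerouting the paths in batches, and then sweep along the paths to find a new
boundary.

We show that none of this structure is needed. Our regions are components of
the \emph{input graph} minus the boundary, and the boundary only grows. After
finding a \emph{shortest} augmenting path, we grow a ball around each of its
vertices that lies in a large component. If the ball stops expanding while it
is still small, we cut it off, and its volume pays for the new boundary
vertices. Otherwise, we put the center itself into the boundary. This happens
rarely, since a shortest path cannot contain the centers of many large balls
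of small radius. Of the treewidth we use only that the graph has at most $kn$
edges.

Ball growing goes back to Awerbuch~\cite{Awe85}. Our case distinction is
close to that of Plotkin, Rao and Smith~\cite{PRS94}, who build separators by
either cutting off a ball with few neighbors or deleting a shallow tree.
Packing balls along a shortest path is the usual way to bound a diameter;
see, e.g.,~\cite{EPPT89}. Repeating a search to recover forgotten pointers is
in the spirit of the stack restorations in~\cite{Asano14,EHK15}. Small pieces
with an explicitly stored boundary also underlie succinct encodings of planar
graphs~\cite{Mei26}, where they come from a separator theorem.

Section~\ref{sec:prelim} collects the standard tools that we use.
Section~\ref{sec:paths} proves the theorem on paths
(Theorem~\ref{thm:main}) and its consequence for separators
(Corollary~\ref{cor:sep}). We use no lemma of~\cite{KMS}, and we do not
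revisit the applications given there. Table~\ref{tab:bounds} compares the
bounds.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c}
 & time & bits \\ \hline
standard network flow & $O(k^2n)$ & $O(n\log n)$ \\
Kammer et al.~\cite{KMS} & $O(n(k\log k+\log^*n)k^4\log^3k)$
  & $O(n+k^2(\log k)\log n)$ \\
Section~\ref{sec:paths} & $O(k^4n)$ & $O(n+k(\log^3k)\log n)$
\end{tabular}
\caption{Finding up to $k$ vertex-disjoint paths and a separator in an
$n$-vertex graph of treewidth~$k$.}
\label{tab:bounds}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple undirected graph with $V=\{1,\ldots,n\}$ and
$m\le kn$ edges, where $1\le k\le n$ is a given integer. Every graph of
treewidth at most $k$ qualifies, since it is $k$-degenerate. The graph is
given by adjacency arrays, so that $\deg(v)$ and the $j$th neighbor of $v$
are available in constant time. We write $N[v]$ for the set consisting of $v$
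and its neighbors.

Two distinct nonadjacent vertices $s$ and $t$ are given, and all other
vertices are \emph{inner}. (If $s$ and $t$ are adjacent, there is no
separator; one ignores the edge and counts it as one more path.) We call
$s$-$t$-paths \emph{vertex-disjoint} if they share no inner vertex, and
denote the maximum number of such paths by $\kappa$. A \emph{separator} is a
set of inner vertices that meets every $s$-$t$-path. A path is
\emph{chordless} if it is an induced subgraph.

In asymptotic bounds, $\log k$ stands for $\log_2(k+1)$. We fix
\[
  \lambda=\lceil\log_2(k+1)\rceil,\qquad b=k\lambda^3,\qquad
  \rho=4\lambda^2 .
\]
Since $k,\lambda<2^\lambda$ and $(1+1/\lambda)^\lambda\ge2$, we have
\begin{equation}\label{eq:growth}
  b<2^{4\lambda}\le(1+1/\lambda)^\rho .
\end{equation}

We use three known results, all of them deterministic.

\begin{lemma}[choice dictionary~\cite{HK16}]\label{lem:choice}
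A subset of $\{1,\ldots,n\}$ can be maintained in $O(n)$ bits so that
initialization, insertion, deletion and returning some element take constant
time.
\end{lemma}

\begin{lemma}[select~\cite{BH19}]\label{lem:select}
For a string of $N$ bits, $O(N)$ time and $O(N)$ bits suffice to build an
index that returns the position of the $i$th one in constant time.
\end{lemma}

\begin{lemma}[Hopcroft and Karp~\cite{HK73}]\label{lem:matching}
A maximum matching in a bipartite graph with $p$ vertices can be found with
$O(p)$ words of working memory in $O(\sqrt p)$ phases. Each phase spends
constant time per vertex and per entry of an adjacency list.
\end{lemma}

We store pointers to neighbors by the usual technique of static space
allocation.

\begin{lemma}[table]\label{lem:table}
Given a bit array of a set $X\subseteq V$ with $|X|=O(n/\lambda)$, we can set
up in $O(n)$ time a table of $O(n)$ bits that holds one member of $N[v]$ for
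each $v\in X$. The entry of $v$ can be read in $O(1)$ time and written in
$O(1+\deg(v))$ time.
\end{lemma}

\begin{proof}
Encode $v$ itself by $0$ and its $j$th neighbor by $j$. Since
$d+1\le k(1+d/k)$ and $\log_2(1+x)\le2x$ for $d,x\ge0$, the entry of $v\in X$
needs
\[
  \ell_v=\lceil\log_2(\deg(v)+1)\rceil\le\lambda+2\deg(v)/k+1
\]
bits. The sum of these lengths is at most $(\lambda+1)|X|+4m/k=O(n)$. Put
$\ell_v=0$ for $v\notin X$ and apply Lemma~\ref{lem:select} to the string
$10^{\ell_1}10^{\ell_2}\cdots10^{\ell_n}1$. In a second string of the same
length, store the entry of $v$ between the positions of the $v$th and the
$(v+1)$st one.
\end{proof}

\section{Finding $k$ Vertex-Disjoint Paths using
$O(n+k(\log^3k)\log n)$ Bits}\label{sec:paths}

We first recall the augmenting-path method~\cite{FF62} in a convenient form
and show how to find a shortest augmenting path with $O(n)$ bits. We then
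describe how the current paths are stored and how the boundary is extended
after an augmentation.

\begin{definition}[routing]
A \emph{routing} is a set $F$ of arcs $(u,v)$ with $v\in N[u]$, $u\ne t$ and
$v\ne s$ such that every inner vertex $v$ has exactly one incoming arc
$(\prv(v),v)$ and exactly one outgoing arc $(v,\nxt(v))$. A vertex $v$ with
$(v,v)\in F$ is \emph{idle}. The \emph{value} $\val(F)$ is the number of arcs
leaving~$s$. A \emph{query} is an evaluation of $\prv$ or $\nxt$.
\end{definition}

Following $\nxt$ from the arcs that leave $s$ gives $\val(F)$ vertex-disjoint
$s$-$t$-paths. The other arcs form loops and cycles, which do no harm.

Set $\prv(s)=s$. The \emph{residual graph} $D_F$ is the directed graph on $V$
that has an arc from each $w\ne t$ to every vertex of $N[\prv(w)]$. In
particular, an edge of $G$ between two idle vertices appears in $D_F$ in both
directions.

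\begin{lemma}\label{lem:augment}
Let $F$ be a routing.
\begin{enumerate}
\item[(a)] Let $s=w_0,w_1,\ldots,w_r=t$ be a shortest $s$-$t$-path in $D_F$,
and let $u_i=\prv(w_i)$ for $0\le i<r$. Replacing the arcs $(u_i,w_i)$,
$0<i<r$, by the arcs $(u_i,w_{i+1})$, $0\le i<r$, gives a routing of value
$\val(F)+1$.
\item[(b)] Suppose that $t$ is not reachable from $s$ in $D_F$, and let $X$
be the set of reachable inner vertices. Then $S=\{v\in X:\nxt(v)\notin X\}$
is a separator and $|S|=\val(F)=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $r\ge2$, since $s$ and $t$ are nonadjacent. For $0<i<r$ we have
$u_i\ne s$, as otherwise the arc $(s,w_{i+1})$ of $D_F$ would shorten the
path. Hence $u_1,\ldots,u_{r-1}$ are distinct inner vertices. Each of them
exchanges its outgoing arc, and each of $w_1,\ldots,w_{r-1}$ exchanges its
incoming arc. The vertices $s$ and $t$ gain one arc each.

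(b) Let $Y=X\setminus S$. For $w\in X$, the arc $(w,\prv(w))$ is in $D_F$, so
$\prv(w)\in Y\cup\{s\}$. At most $\val(F)$ vertices $w\in X$ have
$\prv(w)=s$, and $\prv$ is injective on the others. Thus
$|Y|\ge|X|-\val(F)$, that is, $|S|\le\val(F)$. Every vertex of $Y\cup\{s\}$
equals $\prv(w)$ for some reachable $w$. Its neighbors in $G$ are therefore
reachable and lie in $Y\cup\{s\}\cup S$. So $S$ is a separator, and
$|S|\le\val(F)\le\kappa\le|S|$.
\end{proof}

\begin{lemma}\label{lem:search}
Let $F$ be a routing of value at most $k$. With $O(\lambda n)$ queries,
$O(\lambda kn)$ further time and $O(n)$ bits, we can compute a bit array of
the vertices reachable from $s$ in $D_F$ and, if $t$ is among them, list a
shortest $s$-$t$-path of $D_F$ from $t$ back to $s$. Repeated runs list the
same path.
\end{lemma}

\begin{proof}
Run a BFS from $s$ in $D_F$. Keep the discovered vertices in a bit array, and
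the current and the next layer in two choice dictionaries
(Lemma~\ref{lem:choice}). The BFS makes at most $n$ queries. It reads the
adjacency array of $s$ at most $k+1$ times and every other array at most
once, so it takes $O(kn)$ further time. All runs of the BFS are identical.

If $x$ is discovered from its parent $w$, call $u=\prv(w)\in N[x]$ the
\emph{label} of $x$. The label determines the parent: it is $s$ if $u=s$,
because $s$ is scanned first, and it is $\nxt(u)$ otherwise.

Cut the order of discovery into at most $\lambda$ blocks of at most
$\lceil n/\lambda\rceil$ consecutive vertices. Start at $t$ and handle the
blocks from the last to the first. For each block, run the BFS once to mark
its vertices and once more to write their labels into a table
(Lemma~\ref{lem:table}). Then follow parents until we leave the block or
reach $s$, and discard the table. A parent is discovered before its child, so
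this lists the whole path with $O(\lambda)$ runs of the BFS.
\end{proof}

We next store a routing. For $Z\subseteq V$, call a connected component of
$G-Z$ \emph{small} if it has at most $b$ vertices, and \emph{large}
otherwise.

\begin{definition}[boundary, record]
A set $Z\subseteq V$ is a \emph{boundary} for a routing $F$ if
\begin{enumerate}
\item $Z$ contains $s$, $t$ and all vertices of degree more than $k\lambda$,
and
\item every vertex in a large component of $G-Z$ is idle.
\end{enumerate}
The \emph{record} of $F$ on $Z$ consists of a bit array for $Z$, two tables
with $\prv(v)$ and $\nxt(v)$ for the inner vertices $v\in Z$, and two bit
arrays for the sets $\{v:(s,v)\in F\}$ and $\{v:(v,t)\in F\}$.
\end{definition}

We will always have $|Z|=O(n/\lambda)$. By Lemma~\ref{lem:table}, the record
then takes $O(n)$ bits and tells in constant time whether a given arc with an
end in $Z$ belongs to $F$.

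A \emph{local search} from $v\notin Z$ is a BFS from $v$ in $G-Z$ that is
aborted once it has found $b+1$ vertices. It keeps them in a queue and a
balanced search tree. Degrees outside a boundary are at most $k\lambda$, and
$\log b=O(\lambda)$. So a local search takes $O(bk\lambda^2)$ time and $O(b)$
words. Let $\tau=b^{3/2}k\lambda^2=k^{2.5}\lambda^{6.5}$.

\begin{lemma}\label{lem:query}
Given the record of a routing $F$ on a boundary $Z$ with $|Z|=O(n/\lambda)$,
we can answer queries for a fixed routing $F^*$ of the same value for which
$Z$ is also a boundary. A query takes $O(\tau)$ time and $O(b\log n)$ bits.
\end{lemma}

\begin{proof}
For a small component $C$ of $G-Z$, define a bipartite graph $H_C$. Its left
side has a copy of each vertex of $C$ with no arc of $F$ to $Z$. Its right
side has a copy of each vertex of $C$ with no arc of $F$ from $Z$. A left
vertex $u$ is adjacent to a right vertex $v$ if $v\in N[u]$. The graph $H_C$
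depends only on $G$ and the record.

All neighbors of $C$ lie in $Z$, so the arcs of $F$ inside $C$ form a perfect
matching of $H_C$. Let $M_C$ be the perfect matching found by
Lemma~\ref{lem:matching} when the vertices of $C$ are given in sorted order.
Obtain $F^*$ from $F$ by replacing, for every small component $C$, the arcs
inside $C$ by $M_C$. Every inner vertex still has one incoming and one
outgoing arc. The arcs with an end in $Z$ or in a large component are
unchanged. So $F^*$ is a routing of the same value with boundary $Z$.

A query for $v\in Z$ is answered by the record. For $v\notin Z$, run a local
search. If the component $C$ of $v$ is large, then $v$ is idle. Otherwise,
sort $C$, read off the arcs between $C$ and $Z$ from the record, and compute
$M_C$. These arcs contain the answer.

\textbf{Efficiency.}
We do not store the edges of $H_C$, but read them from the adjacency arrays
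of $G$ and locate their ends in $C$ by binary search. So $O(b)$ words
suffice, and each of the $O(\sqrt b)$ phases takes $O(bk\lambda^2)$ time.
\end{proof}

The next lemma is the core of the proof. Let $L(Z)$ be the number of vertices
in large components of $G-Z$. Adding vertices to $Z$ never increases $L(Z)$.

\begin{lemma}\label{lem:balls}
Let $Z$ be a boundary for a routing $F$, and let $Q$ be a shortest
$s$-$t$-path in $D_F$. Given bit arrays for $Z$ and the vertices of $Q$, we
can compute in $O(n\tau)$ time with $O(n+b\log n)$ bits a set $Z'\supseteq Z$
such that no vertex of $Q$ lies in a large component of $G-Z'$ and
\[
  |Z'|-|Z|\le\frac{L(Z)-L(Z')}{\lambda}+\frac{9n}{k\lambda}.
\]
\end{lemma}

\begin{proof}
Start with $Z'=Z$ and consider the vertices $v$ of $Q$ in any order. Skip $v$
unless it lies in a large component of the current graph $G-Z'$. Otherwise,
let $B_i$ be the set of vertices at distance at most $i$ from $v$ in $G-Z'$,
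and do one of the following.
\begin{description}
\item[Cut:] If there is an $i\ge0$ with $|B_{i+1}|\le b$ and
$|B_{i+1}|\le(1+1/\lambda)|B_i|$, choose the least one and add
$B_{i+1}\setminus B_i$ to $Z'$.
\item[Pin:] If there is no such $i$, add $v$ to $Z'$.
\end{description}

\textbf{Correctness.}
A cut turns $B_i$ into a small component. So after either step, $v$ is in no
large component, and this stays true as $Z'$ grows. A cut adds at most
$|B_i|/\lambda$ vertices to $Z'$ and decreases $L(Z')$ by at least $|B_i|$.
Hence all cuts together add at most $(L(Z)-L(Z'))/\lambda$ vertices.

It remains to count the pins. If $v$ is pinned, then $|B_\rho|>b$. Indeed, if
$|B_\rho|\le b$, then $|B_{i+1}|>(1+1/\lambda)|B_i|$ for all $i<\rho$, which
gives $|B_\rho|>b$ by~\eqref{eq:growth}. Let $A_v\supseteq B_\rho$ be the ball
of radius $\rho$ around $v$ in the graph $G-Z$. It has more than $b$
vertices, so it lies in a large component of $G-Z$ and all its vertices are
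idle.

If $A_v$ and $A_{v'}$ intersect for pinned vertices $v$ and $v'$, then $G$
has a path of idle vertices and of length at most $2\rho$ between $v$ and
$v'$. This path appears in $D_F$ in both directions. Since $Q$ is a shortest
path, $v$ and $v'$ are at most $2\rho$ arcs apart on $Q$. Thus every vertex
of $G$ lies in at most $2\rho+1$ of the balls $A_v$, and the number of pins
is at most
\[
  \frac{(2\rho+1)n}{b}\le\frac{9\lambda^2n}{k\lambda^3}=\frac{9n}{k\lambda}.
\]

\textbf{Efficiency.}
One local search from $v$ in $G-Z'$ decides whether $v$ is skipped and finds
all sets $B_i$ with at most $b$ vertices. We run at most $n$ local searches.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with at most $kn$ edges, for example a graph
of treewidth $k$, and let $s$ and $t$ be nonadjacent vertices. There is a
deterministic algorithm that computes $\min\{k,\kappa\}$ chordless
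vertex-disjoint $s$-$t$-paths in $O(k^4n)$ time with
$O(n+k(\log^3k)\log n)$ bits.
\end{theorem}

\begin{proof}
We maintain the record of a routing on a boundary $Z$. Initially, all inner
vertices are idle, and $Z$ consists of $s$, $t$ and the at most
$2m/(k\lambda)\le2n/\lambda$ vertices of degree more than $k\lambda$. We then
work in rounds. In each round, $F$ denotes the routing that
Lemma~\ref{lem:query} provides for the current record.
\begin{enumerate}
\item If $\val(F)=k$, or if $t$ is not reachable from $s$ in $D_F$, stop.
Otherwise, mark the vertices of a shortest $s$-$t$-path $Q$ in $D_F$
(Lemma~\ref{lem:search}).
\item Compute $Z'$ from $Z$ and $Q$ (Lemma~\ref{lem:balls}).
\item Build the record on $Z'$ of the routing $F'$ that
Lemma~\ref{lem:augment}(a) obtains from $F$ and $Q$. To do so, first build
the record of $F$ on $Z'$ with $O(n)$ queries. Then list $Q$ again and enter
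each new arc $(\prv(w_i),w_{i+1})$ at those of its ends that lie in $Z'$,
overwriting old table entries. All queries in this step use the old record.
\item Discard the old record and continue with the new one.
\end{enumerate}

After stopping, handle the $\val(F)$ paths of $F$ one at a time. Follow
$\nxt$ to mark the vertex set $W$ of the path, and output a shortest
$s$-$t$-path of $G[W]$. It is found by Lemma~\ref{lem:search}, applied to the
routing in which all inner vertices are idle, if the BFS ignores the vertices
outside~$W$.

\textbf{Correctness.}
A vertex in a large component of $G-Z'$ also lies in a large component of
$G-Z$, so it is idle in $F$. It is not on $Q$, and every arc removed from $F$
ends on $Q$. Hence it is still idle in $F'$, and $Z'$ is a boundary for $F'$.
Every round thus increases the value by one, and we stop with value
$\min\{k,\kappa\}$ by Lemma~\ref{lem:augment}(b). The paths that we output
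are vertex-disjoint. They are chordless because they are shortest paths in
induced subgraphs.

\textbf{Efficiency.}
There are at most $k$ augmentations. Summing the bound of
Lemma~\ref{lem:balls} over them, the terms $L(\cdot)$ telescope, and we
always have
\[
  |Z|\le2+\frac{2n}{\lambda}+\frac{n}{\lambda}+k\cdot\frac{9n}{k\lambda}
  =O(n/\lambda).
\]
So the two records present at any time take $O(n)$ bits, and the total space
is $O(n+b\log n)=O(n+k(\log^3k)\log n)$ bits. Each round, and the output of
each path, takes $O(\lambda n\tau)$ time. The total time is
$O(k\lambda n\tau)=O(k^{3.5}\lambda^{7.5}n)=O(k^4n)$.
\end{proof}

\begin{corollary}\label{cor:sep}
Within the bounds of Theorem~\ref{thm:main}, we can decide whether
$\kappa\le k$ and, if so, compute a bit array of a minimum separator for $s$
and $t$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:search} to the final routing. By
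Lemma~\ref{lem:augment}, $t$ is reachable exactly if $\kappa>k$. If it is not
reachable, at most $n$ further queries give the separator of
Lemma~\ref{lem:augment}(b).
\end{proof}

Since $\log^2k=O(k)$, these bounds imply those of~\cite{KMS} for all $k$. The
space is $O(n)$ bits whenever $k=O(n/\log^4n)$.

\begin{remark}
As in~\cite{KMS}, the chordless paths can also be kept in memory for random
access. Number their inner vertices $1,2,3,1,2,3,\ldots$ along each path, and
store the two path neighbors of those in $Z$ in tables. For each path of the
final routing, store its index at its inner vertices in $Z$ ($\lambda$ bits
each, allocated as in Lemma~\ref{lem:table}) and, in a list of $O(k)$ words,
at its last inner vertex. Let $v$ be a numbered vertex in a component $C$ of
$G-Z$. After computing $M_C$, we find the index of any numbered vertex of $C$
by following $\nxt$ until we reach $Z$. The path neighbors of $v$ are its
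numbered neighbors with the same index, together with $s$ or $t$ if adjacent,
and the numbering orders them. So the index, predecessor and successor of a
vertex take $O(\tau)=O(k^3)$ time, within the same space bound.
\end{remark}

\end{document}
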